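\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[prop]{Example}
\newtheorem{Remark}[prop]{Remark}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\HH}{\operatorname{HH}\nolimits}
\newcommand{\gr}{\operatorname{gr}\nolimits}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\rrad}{\mathfrak r}

\begin{document}

\title{On the diagonal subalgebra and the graded center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Koszul algebra with Ext-algebra $\cE_R$. Green, Snashall,
Solberg and Zacharia identified the diagonal subalgebra of the
Hochschild cohomology ring of $R$ with the graded center of $\cE_R$. We
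give a short proof of their theorem from the definitions. The
differential of any minimal bimodule resolution of $R$ has a left half
and a right half, and the left half supplies all the liftings of every
class of degree one. No explicit resolution and no presentation of
$\cE_R$ is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=\bigoplus_{i\geqslant0}R_i$ be a graded algebra over a field
$\Bbbk$ such that $K=R_0$ is a finite product of copies of $\Bbbk$, and
put $\rrad=\bigoplus_{i>0}R_i$. Assume that $R$ is \emph{Koszul}: the
right module $K=R/\rrad$ has a graded projective resolution whose $n$-th
term is generated by finitely many elements of degree $n$. Write
$\cE_R=\Ext^*_R(K,K)$ for the Koszul dual and
$\HH^*(R)=\Ext^*_{R^e}(R,R)$ for the Hochschild cohomology ring, where
$R^e=R^{\mathrm{op}}\otimes_\Bbbk R$. Let $\HH^n(R)_i$ consist of the
classes of those $n$-cocycles which raise the internal degree by $i$.
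Following \cite{GSSZ}, we set
\[
\Delta_R=\bigoplus_{n\geqslant0}\HH^n(R)_{-n},\qquad
\cN_R=\bigoplus_{n\geqslant0}\bigoplus_{i>-n}\HH^n(R)_i,
\]
and call $\Delta_R$ the \emph{diagonal subalgebra}. The \emph{graded
center} $Z_{\gr}(\cE_R)$ has as its degree $n$ part the elements
$z\in\cE_R^n$ with $y\cdot z=(-1)^{mn}z\cdot y$ for all $m$ and all
$y\in\cE_R^m$. The functor $K\otimes_R-$ induces a map
$T\colon\HH^*(R)\to\cE_R$. Our aim is a simpler proof of the theorem of
Green, Snashall, Solberg and Zacharia \cite[Theorem 2.5]{GSSZ} that $T$
restricts to an isomorphism of graded algebras
\[
\Delta_R\cong Z_{\gr}(\cE_R).
\]
We take an arbitrary minimal bimodule resolution of $R$ and make three
observations.
\begin{enumerate}
\item For degree reasons, its differential is a sum $d=\lambda+\rho$ of
two anticommuting maps, and $\rho$ is the differential of the minimal
resolution of $K$.
\item Consequently $\lambda$ provides, up to sign, all the liftings of
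each $x\in\cE_R^1$.
\item With these liftings, the equations $x\cdot z=(-1)^nz\cdot x$ are
precisely the cocycle condition for a Hochschild $n$-cochain of degree
$-n$.
\end{enumerate}

\smallskip
\noindent The proof in \cite{GSSZ} checks injectivity and takes the
harder part, the determination of the image of $T$, from Buchweitz,
Green, Snashall and Solberg \cite[Theorem 4.1]{BGSS}. That result rests
on a comultiplicative structure on the resolution of $K$
\cite[Theorem 1.1]{GHMS}, on an explicit bimodule complex and a proof of
its exactness \cite[Theorem 2.1]{GHMS}, on the structure constants of
$\cE_R$ \cite[Theorem 3.1]{BGSS}, and on the centrality theorem of
\cite{SS}. Briggs and G\'elinas \cite{BG} recover the image of $T$ from
a general theorem on $A_\infty$-centers. The shortest earlier route that
we know computes $\HH^*(R)$ from the tensor product of $R$ with its
quadratic dual, where the differential is a commutator with a canonical
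element; see Negron \cite{N}, and also \cite{He} and
\cite[Section 3.3]{BLS}. This route requires the exactness of the Koszul
bimodule complex \cite{V}, and an identification, compatible with $T$,
of the Yoneda product with the product of the quadratic dual (see
\cite{P,BGS}).

Step (2) makes all of these results unnecessary. We construct no
complex, so there is no exactness to prove. We also use no model of
$\cE_R$, so there are no products to compare. The relations of $R$ never
appear, and we do not need to know that they are quadratic. Two ideas
are borrowed: the left and right halves of the differential are familiar
from the explicit complexes in \cite{V,GHMS}, and the cocycle condition
is read as a commutator in \cite{BGSS,N,BLS}. Lemma~\ref{linear} and
Corollary~\ref{generation} are standard (compare \cite{Ha,GHMS} and
\cite{BGS}). We include their short proofs, so that the only homological
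input is the existence and uniqueness of minimal graded projective
resolutions and the definition of the Yoneda product.

\smallskip
\noindent Modules are right modules unless stated otherwise, $\otimes$
means $\otimes_K$, and $\Hom_K$ denotes right $K$-linear maps. We
identify $K\otimes X$ and $X\otimes K$ with $X$. Yoneda products are
written with a dot and compositions without one. To fix signs, let
$(F^\bullet,\partial)$ be a projective resolution of a module $M$ with
augmentation $\varepsilon$, and let $\eta\colon F^n\to M$ and
$\xi\colon F^m\to M$ be cocycles. \emph{Liftings} of $\eta$ are
homomorphisms $l^0,\dots,l^m$ making the diagram
\[
\xymatrix{
F^{n+m}\ar[r]^-{\partial}\ar[d]^{l^m}&\cdots\ar[r]&
F^{n+1}\ar[r]^-{\partial}\ar[d]^{l^1}&F^n\ar[d]^{l^0}\ar[dr]^{\eta}&\\
F^m\ar[r]^-{\partial}&\cdots\ar[r]&F^1\ar[r]^-{\partial}&
F^0\ar[r]^-{\varepsilon}&M}
\]
commute. For any such choice, $\xi\cdot\eta$ is the class of $\xi l^m$.
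This is the convention of \cite{GSSZ}.

\section{Liftings}

In this section we compute the products in $\cE=\cE_R$ in which one
factor has degree zero or one. Fix a minimal graded projective
resolution $(P^\bullet,d)$ of $R$ over $R^e$. As the degree zero part of
$R^e$ is semisimple, we may write
\[
P^n=R\otimes V^n\otimes R
\]
for graded $K$-bimodules $V^n$, with $V^0=K$ and with the multiplication
$\mu\colon R\otimes R\to R$ as augmentation. Minimality means that
$d(P^{n+1})\subseteq\rrad P^n+P^n\rrad$. Put
$F^\bullet=K\otimes_RP^\bullet$, so that $F^n=V^n\otimes R$.

\begin{lemma}\label{linear}
The complex $F^\bullet$ is a minimal graded projective resolution of
$K$. Each $V^n$ is finite dimensional and concentrated in degree $n$,
and
\[
\cE^n=\Hom_R(F^n,K)=\Hom_K(V^n,K).
\]
\end{lemma}

\begin{proof}
The exact sequence $P^\bullet\to R\to0$ consists of projective left
$R$-modules. It therefore splits as a sequence of left modules, and it
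stays exact under $K\otimes_R-$. The induced differential takes
$F^{n+1}$ into $F^n\rrad$, so $F^\bullet$ is minimal and
$\Hom_R(F^\bullet,K)$ has zero differential. The claim about $V^n$
follows from the Koszul hypothesis, since minimal resolutions are
unique.
\end{proof}

\noindent The degree $n+1$ part of $P^n$ is thus
$(R_1\otimes V^n)\oplus(V^n\otimes R_1)$. Taking the two components of
$d$ on the generators $V^{n+1}$, we get $d=\lambda+\rho$, where
$\lambda$ and $\rho$ are $R$-bimodule maps with
\[
\lambda(V^{n+1})\subseteq R_1\otimes V^n,\qquad
\rho(V^{n+1})\subseteq V^n\otimes R_1.
\]
In the decomposition $P^\bullet=\bigoplus_jR_j\otimes F^\bullet$, the
map $\rho$ preserves $j$, while $\lambda$ raises it by one. So the
resolution $F^\bullet$ is the summand $j=0$ with differential $\rho$,
and the component of $d^2=0$ which raises $j$ by one reads
\begin{equation}\label{anti}
\rho\lambda=-\lambda\rho.
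\end{equation}

Since $F^\bullet$ is exact at $F^{n+1}$ and $F^{n+2}$ vanishes in degree
$n+1$, the map
\begin{equation}\label{inj}
\rho\colon V^{n+1}\longrightarrow V^n\otimes R_1
\end{equation}
is injective. For $n=0$ it is also onto, because $R_1$ lies in the
kernel of $F^0=R\to K$. We use this isomorphism to identify $V^1$ with
$R_1$. In view of $\mu d=0$, we then have in $P^0=R\otimes R$
\begin{equation}\label{first}
\rho(a)=1\otimes a,\qquad\lambda(a)=-a\otimes1\qquad(a\in V^1=R_1).
\end{equation}
In particular $\cE^1=\Hom_K(R_1,K)$. We also identify $c\in K$ with the
element of $\cE^0$ given by left multiplication by $c$. Part (c) of the
next result is the main step.

\begin{prop}\label{products}
Let $z\in\cE^n$, $c\in\cE^0$ and $x\in\cE^1$. Then
\begin{enumerate}
\item[(a)] $(c\cdot z)(v)=cz(v)$ and $(z\cdot c)(v)=z(cv)$ for
$v\in V^n$;
\item[(b)] $x\cdot z=x(z\otimes1)\rho$ on $V^{n+1}$;
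\item[(c)] $z\cdot x=(-1)^{n+1}z(x\otimes1)\lambda$ on $V^{n+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The first formula is immediate from the definition. For the second,
left multiplication by $c$ is a chain map $F^\bullet\to F^\bullet$ which
lifts $c$.

(b) The map $l^0=z\otimes1\colon F^n\to R=F^0$ lifts $z$, and $l^0\rho$
takes $V^{n+1}$ into $R_1=V^1$. By \eqref{first}, we may therefore
define $l^1\colon F^{n+1}\to F^1$ to be $(z\otimes1)\rho$ on the
generators $V^{n+1}$. Now $x\cdot z=xl^1$.

(c) For $i\geqslant0$, let $l^i$ be $(-1)^{i+1}$ times the composition
of right $R$-module maps
\[
F^{i+1}\xrightarrow{\ \lambda\ }R_1\otimes F^i
\xrightarrow{\ x\otimes1\ }F^i.
\]
As $\rho$ is left $R$-linear, it commutes with $x\otimes1$. Hence
\eqref{anti} gives $\rho l^{i+1}=l^i\rho$. By \eqref{first} we have
$l^0(a)=x(a)$ for $a\in V^1$. So the $l^i$ are liftings of $x$, and
$z\cdot x=zl^n$.
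\end{proof}

\begin{cor}\label{generation}
The algebra $\cE$ is generated by $\cE^0$ and $\cE^1$.
\end{cor}

\begin{proof}
Let $y\in\cE^{n+1}$. Since \eqref{inj} is injective and $K$ is
semisimple, $y=\varphi\rho$ for some
$\varphi\in\Hom_K(V^n\otimes R_1,K)$. Choose a finite dual basis
$v_j\in V^n$, $z_j\in\cE^n$, so that $v=\sum_jv_jz_j(v)$ for all
$v\in V^n$, and put $x_j=\varphi(v_j\otimes-)\in\cE^1$. Then
$\varphi=\sum_jx_j(z_j\otimes1)$, so $y=\sum_jx_j\cdot z_j$ by
Proposition~\ref{products}(b).
\end{proof}

\section{The diagonal subalgebra}

We keep the notation of the previous section. A $K$-bimodule map
$z\colon V^n\to K$ extends to the $R$-bimodule map
\[
\widehat z\colon P^n\to R,\qquad
\widehat z(r\otimes v\otimes s)=r\,z(v)\,s.
\]
Since $V^n$ lies in degree $n$, these are exactly the bimodule maps
$P^n\to R$ of degree $-n$. We can now prove \cite[Theorem 2.5]{GSSZ},
where the algebra $\cE_R$ is denoted by $S$.

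\begin{thm}\label{main}
Let $R$ be a Koszul algebra. Then $\HH^*(R)=\Delta_R\oplus\cN_R$, the
map $T$ vanishes on $\cN_R$, and $T$ restricts to an isomorphism of
graded $\Bbbk$-algebras
\[
\Delta_R\xrightarrow{\ \cong\ }Z_{\gr}(\cE_R),
\]
whose inverse sends a homogeneous element $z$ to the class of
$\widehat z$.
\end{thm}

\begin{proof}
The functor $K\otimes_R-$ carries $P^\bullet$ to $F^\bullet$ and
liftings to liftings, so $T$ is a homomorphism of graded algebras. It
restricts a cocycle $P^n\to R$ to $V^n$ and reduces the values modulo
$\rrad$. As $V^n$ is finite dimensional, each cochain is a finite sum of
homogeneous ones, and a cochain of degree $i$ takes $V^n$ into
$R_{n+i}$. This gives $\HH^*(R)=\Delta_R\oplus\cN_R$ and $T(\cN_R)=0$.
It also shows that every cochain $P^{n-1}\to R$ of degree $-n$ is zero.
Hence $\HH^n(R)_{-n}$ is the space of those maps $\widehat z$ which are
cocycles, and $T(\widehat z)=z$.

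By Proposition~\ref{products}(a), an element $z\in\cE^n$ is a
$K$-bimodule map if and only if it commutes with $\cE^0$. Let $z$ be
such an element. On the generators $V^{n+1}$ of $P^{n+1}$ we have
\[
\widehat zd=(z\otimes1)\rho+(1\otimes z)\lambda\colon
V^{n+1}\longrightarrow R_1.
\]
Let $x\in\cE^1=\Hom_K(R_1,K)$. The maps $x(1\otimes z)$ and
$z(x\otimes1)$ agree on $R_1\otimes V^n$, since both send $a\otimes v$
to $x(a)z(v)$. Parts (b) and (c) of Proposition~\ref{products} therefore
give
\begin{equation}\label{commutator}
x\,\widehat z\,d=x\cdot z-(-1)^nz\cdot x\qquad\text{on }V^{n+1}.
\end{equation}
The maps $x$ separate the points of $R_1$, because $K$ is semisimple. So
$\widehat z$ is a cocycle if and only if $x\cdot z=(-1)^nz\cdot x$ for
all $x\in\cE^1$.

Thus $T$ maps $\HH^n(R)_{-n}$ bijectively onto the set of elements of
$\cE^n$ which commute, in the graded sense, with $\cE^0$ and $\cE^1$. By
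Corollary~\ref{generation}, this set is the degree $n$ part of
$Z_{\gr}(\cE)$.
\end{proof}

\noindent The following example illustrates the signs.

\begin{Example}
Let $R=\Bbbk[t]/(t^2)$. Here $V^n=\Bbbk v_n$, with
$\rho(v_{n+1})=v_n\otimes t$ and
$\lambda(v_{n+1})=(-1)^{n+1}t\otimes v_n$. Let $z_n\in\cE^n$ be dual to
$v_n$. Proposition~\ref{products} gives
$z_1\cdot z_n=z_{n+1}=z_n\cdot z_1$, so $\cE=\Bbbk[z_1]$. Moreover
\[
\widehat{z_n}\,d(v_{n+1})=\bigl(1-(-1)^n\bigr)t,
\]
in agreement with \eqref{commutator}. Hence $\Delta_R$ is isomorphic to
$\Bbbk[z_1]$ in characteristic two, and to $\Bbbk[z_1^2]$ otherwise.
\end{Example}

\noindent We close by recording which hypotheses were used.

\begin{Remark}
The commutativity of $K$ played no role; we needed only that $K$ is
finite dimensional and that $K$ and $K^{\mathrm{op}}\otimes_\Bbbk K$ are
semisimple. So Theorem~\ref{main} holds, with the same proof, whenever
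$R_0$ is a separable $\Bbbk$-algebra.
\end{Remark}

\end{document}
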